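\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\zq}{\zeta_q}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\spanQ}{\operatorname{span}_{\QQ}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}

\title{A $q$-analog of Zudilin's theorem \\ on odd zeta values}
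\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
Let $q=1/p$ for an integer $p$ with $|p|\geq2$. We show that three of the six numbers $1,\zq(3),\zq(5),\zq(7),\zq(9),\zq(11)$ are linearly independent over $\QQ$. In particular, at least one of $\zq(5),\zq(7),\zq(9),\zq(11)$ is irrational, which is the $q$-analog of Zudilin's theorem. Earlier results needed the odd $q$-zeta values up to weight $37$ for these conclusions. The proof uses a minor of a block Hankel matrix of well-poised basic hypergeometric series. We compare its size with its degree and its cyclotomic denominators.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The \emph{$q$-zeta values} are defined for integers $k\geq1$ and $0<|q|<1$ by
\[\zq(k)=\sum_{m\geq1}\frac{m^{k-1}q^m}{1-q^m}=\sum_{N\geq1}\sigma_{k-1}(N)q^N,\qquad \sigma_{k-1}(N)=\sum_{m\mid N}m^{k-1}.\]
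The number $k$ is called the \emph{weight}. For $k\geq2$ one has
\[\lim_{q\to1^-}(1-q)^k\zq(k)=(k-1)!\,\zeta(k),\]
so these series are $q$-analogs of the values of the Riemann zeta function. Their arithmetic nature at the points $q=1/p$, where $p\in\ZZ$ and $|p|\geq2$, is among the problems posed by Zudilin in \cite{zu2}. For the rest of this introduction, $q$ is such a point. \\
In even weight, $\zq(k)$ is essentially an Eisenstein series, and its values are transcendental by Nesterenko's theorem (\cite{ne}). The irrationality of $\zq(1)$ goes back to Erd\H{o}s (\cite{er}) and Borwein (\cite{bo}). Postelmans and Van Assche showed for $p\geq2$ that $1,\zq(1),\zq(2)$ are linearly independent (\cite{pv}). In odd weight $k\geq3$ there is no modularity, and the situation resembles the one for the numbers $\zeta(k)$.
\vspace{0.2cm} \\
By the work of Ball and Rivoal (\cite{br}), the odd zeta values span a $\QQ$-vector space of infinite dimension. The best-known explicit result from this method is \emph{Zudilin's theorem} (\cite{zu1}): at least one of the numbers
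\[\zeta(5),\quad\zeta(7),\quad\zeta(9),\quad\zeta(11)\]
is irrational. The method was carried over to $q$-zeta values by Krattenthaler, Rivoal, and Zudilin (\cite{krz}). For odd $K$, denote
\[\V_q(K)=\spanQ\{1,\zq(3),\zq(5),\ldots,\zq(K)\}.\]
Their lower bound for the dimension of this space gives $\dim\V_q(11)\geq2$ and $\dim\V_q(39)\geq3$. Jouhet and Mosaki improved the first inequality to
\begin{align}\label{JM}
\dim_\QQ\V_q(9)\geq2
\end{align}
(\cite[Th\'eor\`eme 1.3]{jm}), and Fischler and Zudilin replaced $39$ by $37$ in the second one (\cite{fz}). The inequality \eqref{JM} says nothing about the weights $k\geq5$, since it might hold because of $\zq(3)$ alone. For those weights, the above results only give an irrational number among the seventeen values $\zq(5),\zq(7),\ldots,\zq(37)$. In this article, we prove the exact $q$-analog of Zudilin's theorem.
\vspace{0.2cm} \\
Our proof uses determinants instead of single linear forms. \emph{Hankel determinants} were applied to values of $q$-series by B\'ezivin (\cite{be}). Their cyclotomic factors were exploited in \cite{krvz}, and Zudilin used such determinants for the generalized $q$-logarithm (\cite{zu3}). Recently, Hankel determinants of linear forms in zeta values appeared in Fauzan's work on $\zeta(5)$ (\cite{fa}), and then in \cite{flsz} and \cite{win}. In the last of these papers, non-zero minors of a Hankel matrix are used to treat finite sets of odd zeta values. The linear forms in our determinants are variants of the well-poised series from \cite{krz} and \cite{jm}. As in \cite{zu1}, the poles of the summand are arranged in nested blocks.
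\vspace{0.3cm} \\
\textbf{Main results.} Let $q=1/p$, where $p$ is an integer with $|p|\geq2$.
\begin{thm*}[Theorem \ref{main}] We have
\[\dim_\QQ\spanQ\{1,\zq(3),\zq(5),\zq(7),\zq(9),\zq(11)\}\geq3.\]
\end{thm*} \noindent
Omitting $\zq(3)$ lowers the dimension by at most one. This gives the following.
\begin{cor*}[Corollary \ref{q-Zudilin}] At least one of the numbers
\[\zq(5),\quad\zq(7),\quad\zq(9),\quad\zq(11)\]
is irrational.
\end{cor*} \noindent
If the dimension were two, each of our linear forms would split into two rational components. From the Hankel matrices of both components we obtain a non-zero determinant $\Delta_n$ of size $22n$, which is the value of a rational function in $q$. After clearing the cyclotomic denominators, it becomes a Laurent polynomial with integer coefficients of degree at most $2527n^3$. On the other hand, its value is at most $|q|^{2530n^3}$ in absolute value, and this is impossible for large $n$. The decisive saving comes from the cyclotomic polynomials of large index. When two poles collide modulo such a polynomial, the rank of the resulting polar part is controlled by the \emph{smaller} of the two pole orders (Proposition \ref{large d}).

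\noindent \vspace{-0.3cm} \\
\paragraph{\textbf{Structure of the paper.}} In Section \ref{linear forms} we construct the linear forms in odd $q$-zeta values. In Section \ref{determinant} we define the determinant $\Delta_n$ and prove the zero estimate behind its non-vanishing. Then in Section \ref{size}, we bound the size and the degree of $\Delta_n$, and in Section \ref{denominators} we bound its denominators. Finally, in Section \ref{proof} we combine these estimates and deduce the main results.

\section{Linear forms in odd $q$-zeta values} \label{linear forms}

\noindent
We attach to each polynomial of not too large degree a linear form in $1,\zq(3),\ldots,\zq(11)$. From now on, $p$ is a fixed integer with $|p|\geq2$, and $n\geq8$ is an integer which will tend to infinity. Implied constants never depend on $n$. The coefficients of the linear forms are rational functions in $q$, and we use the same symbols for their values at $q=1/p$.
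\begin{defi} \label{def R} Let $\chi_a$ be the indicator function of the interval $[-a,a]$, and set
\[e=7\chi_3+6\chi_4-\chi_6,\qquad e_0=0,\qquad e_j=e(j/n)\quad (j\in\ZZ\setminus\{0\}).\]
So $e_j$ equals $12$ for $0<|j|\leq3n$, it equals $5$ for $3n<|j|\leq4n$, and it equals $-1$ for $4n<|j|\leq6n$. With $z=x+x^{-1}$ and $z_j=q^j+q^{-j}$, define
\[Z(z)=\prod_{j=4n+1}^{6n}(z-z_j),\qquad T(z)=\prod_{j=1}^{4n}(z-z_j)^{e_j}.\]
To a polynomial $P(z)$, associate the rational function
\[R_P(x)=(x-x^{-1})\frac{P(z)Z(z)}{T(z)}=(x-x^{-1})P(z)\prod_{j=1}^{6n}(z-z_j)^{-e_j}.\]
For $0<|j|\leq4n$, the coefficients $r_{j,t}(P)$ are given by
\[R_P(q^j\exp(u))=\sum_{t=1}^{12}r_{j,t}(P)u^{-t}+O(1)\qquad(u\to0).\]
\end{defi} \noindent
We have $\deg Z=2n$ and $\deg T=41n$. We will often use the factorization
\begin{align}\label{factorization}
z-z_i=x^{-1}(x-q^i)(x-q^{-i}).
\end{align}
Set $\lambda_1(x)=x/(x-1)$, and define rational functions $\lambda_t$ by
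\[\lambda_1(x\exp(-u))=\sum_{t\geq1}\lambda_t(x)u^{t-1}.\]
For $|x|<1$ one has $\lambda_t(x)=\frac{(-1)^t}{(t-1)!}\sum_{k\geq1}k^{t-1}x^k$, and hence
\begin{align}\label{lambda sum}
\sum_{m\geq1}\lambda_t(q^m)=\frac{(-1)^t}{(t-1)!}\zq(t).
\end{align}
Moreover, $(t-1)!\,(1-x)^t\lambda_t(x)$ lies in $\ZZ[x]$, we have $\lambda_t(\exp(u))=u^{-t}+O(1)$, and
\[\lambda_t(0)=0\quad(t\geq1),\qquad \lambda_1(\infty)=1,\qquad \lambda_t(\infty)=0\quad(t\geq2).\]
For $|j|\leq4n$, we define the power series
\begin{align}\label{def h}
h_j(u)=\sum_{t\geq1}h_{j,t}u^{t-1}=\sum_{m=1}^{4n-j}\lambda_1(q^m\exp(-u))+\sum_{m=1}^{4n+j}\lambda_1(q^m\exp(u)).
\end{align}
\begin{prop} \label{prop linear form} Let $q=1/p$. Set $\xi_t=-2\zq(t)/(t-1)!$ for $t\in\{3,5,7,9,11\}$, and $\xi_t=0$ otherwise. For each polynomial $P$ of degree at most $39n-2$, we have
\[S(P):=\sum_{m>6n}R_P(q^m)=\sum_{j=1}^{4n}\sum_{t=1}^{12}r_{j,t}(P)(\xi_t-h_{j,t}).\]
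\end{prop}
\begin{proof} The function $R_P$ vanishes at $0$ and $\infty$. Thus the series converges absolutely, and
\[R_P(x)=\sum_{0<|j|\leq4n}\sum_{t=1}^{12}r_{j,t}(P)\lambda_t(q^{-j}x).\]
Evaluating at $x=\infty$ gives $\sum_j r_{j,1}(P)=0$. Since $R_P(q^m)=0$ for $4n<m\leq6n$, we may sum over all $m>4n$. By \eqref{lambda sum}, we get
\[S(P)=\sum_{0<|j|\leq4n}\sum_{t=1}^{12}r_{j,t}(P)\left(\frac{(-1)^t}{(t-1)!}\zq(t)-\sum_{m=1}^{4n-j}\lambda_t(q^m)\right).\]
The symmetry $R_P(1/x)=-R_P(x)$ implies $r_{-j,t}(P)=(-1)^{t-1}r_{j,t}(P)$. Combining the terms for $j$ and $-j$ yields the claim.
\end{proof}

\section{The determinant $\Delta_n$} \label{determinant}

\noindent
We split the linear forms into two rational components, and we show that the resulting block Hankel matrix has full rank. In this section and the following two, we assume that
\begin{align}\label{assumption}
\dim_\QQ\V_{1/p}(11)\leq2.
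\end{align}
Then there are a real number $\eta$ and rational numbers $a_t,b_t$ with $\xi_t=a_t+b_t\eta$, where $a_t=b_t=0$ for $t\notin\{3,5,7,9,11\}$. Consider the even polynomials
\[a(u)=\sum_ta_tu^{t-1},\qquad b(u)=\sum_tb_tu^{t-1}.\]
By the theorem \eqref{JM} of Jouhet and Mosaki, one of $b_3,b_5,b_7,b_9$ is non-zero. So $b(u)$ vanishes at $u=0$ to order at least $2$ and at most $8$.
\begin{defi} \label{def L} For $1\leq j\leq4n$, define linear functionals on $\QQ(q)[z]$ by
\[L_0^{(j)}(P)=\sum_{t=1}^{12}r_{j,t}(P)(a_t-h_{j,t}),\qquad L_1^{(j)}(P)=\sum_{t=3}^{11}r_{j,t}(P)b_t.\]
We set $L_i=\sum_{j=1}^{4n}L_i^{(j)}$ for $i\in\{0,1\}$, and we abbreviate $v=11n$.
\end{defi} \noindent
Here $q$ is an indeterminate, while $a_t,b_t$ are constants. At $q=1/p$, Proposition \ref{prop linear form} reads
\begin{align}\label{splitting}
S(P)=L_0(P)+\eta L_1(P)\qquad(\deg P\leq39n-2).
\end{align}
The proof of the next result is a $q$-difference version of the Wronskian argument in Shidlovsky's lemma.
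\begin{prop} \label{zero estimate} Let $q=1/p$, and let $B,C\in\CC[z]$ have degree less than $v$. If
\[L_0(FB)+L_1(FC)=0\]
for all $F\in\CC[z]$ of degree less than $2v+30$, then $B=C=0$.
\end{prop}
\begin{proof} We regard functions of $z$ also as functions of $x$. So, for example, $B(qx)$ means $B$ evaluated at $qx+(qx)^{-1}$. For $0<|j|\leq4n$, put $x=q^j\exp(u)$ and consider the germ
\[\psi_j=B(x)\big(a(u)-h_j(u)\big)+C(x)b(u).\]
The function $z$ is a local coordinate at $x=q^j$. Let $A(z)$ be the polynomial of degree less than $41n$ with $A\equiv Z\psi_j$ modulo $(z-z_j)^{e_j}$ for $j=1,\ldots,4n$. As $\diff z=(x-x^{-1})\diff u$, we have
\[L_0(FB)+L_1(FC)=\sum_{j=1}^{4n}\Res_{z=z_j}\frac{FA}{T}\diff z.\]
The right-hand side is non-zero whenever $\deg(FA)=41n-1$. Therefore, the hypothesis forces $\deg A\leq19n-31$. Set $G=A/Z$. Since $\psi_{-j}(u)=\psi_j(-u)$, we get
\begin{align}\label{congruence}
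G(q^j\exp(u))\equiv\psi_j\pmod{u^{e_j}},\qquad 0<|j|\leq4n.
\end{align}
By \eqref{def h}, we have $h_{j+1}(u)-h_j(u)=\rho(q^j\exp(u))$, where
\[\rho(x)=\lambda_1(q^{4n+1}x)-\lambda_1(q^{4n}/x)=\lambda_1(q^{4n+1}x)+\lambda_1(q^{-4n}x)-1.\]
The residues of $\rho(x)\diff x/x$ in $\CC^\times$ add up to $2$. Hence
\begin{align}\label{not summable}
\rho(x)\neq Y(x)-Y(qx)\qquad\text{for all }Y\in\CC(x).
\end{align}
Let $\rho_0=0$, $\rho_1(x)=\rho(x)$, $\rho_2(x)=\rho(x)+\rho(qx)$, and put
\[G_k(x)=G(q^kx)+\rho_k(x)B(q^kx),\qquad k=0,1,2.\]
If $1\leq j\leq4n-2$ or $-4n\leq j\leq-3$, then \eqref{congruence} gives for $x=q^j\exp(u)$
\begin{align}\label{shifted congruence}
G_k(x)\equiv B(q^kx)\big(a(u)-h_j(u)\big)+C(q^kx)b(u)\pmod{u^{e_{j+k}}}.
\end{align}
Thus the rational function
\[\det\big(G_k(x),\ B(q^kx),\ C(q^kx)\big)_{k=0,1,2}\]
vanishes at these points $q^j$ to order at least $\min(e_j,e_{j+1},e_{j+2})$. Counted with multiplicity, these are at least $82n-48$ zeros. Its poles in $\CC^\times$ are simple, and they lie among the $4n+4$ points $q^m$ with $4n-1\leq m\leq6n$ or $-6n-2\leq m\leq-4n-1$. At each of $0$ and $\infty$, the pole order is at most $(17n-31)+2(v-1)=39n-33$. So there are at most $82n-62$ poles, and the determinant vanishes identically.

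First, suppose that $B$ and $C$ are linearly independent over $\CC$. A rational function invariant under $x\mapsto qx$ is constant, so $B(x)C(qx)-B(qx)C(x)\neq0$. Hence there are $Y_0,Y_1\in\CC(x)$ with
\[G(q^kx)=\big(Y_0(x)-\rho_k(x)\big)B(q^kx)+Y_1(x)C(q^kx),\qquad k=0,1,2.\]
We replace $x$ by $qx$ in the equations for $k=0,1$ and compare them with the equations for $k=1,2$. This yields
\[\big(Y_0(qx)-Y_0(x)+\rho(x)\big)B(q^kx)+\big(Y_1(qx)-Y_1(x)\big)C(q^kx)=0,\qquad k=1,2.\]
Both coefficients must vanish, which contradicts \eqref{not summable}.

Next, suppose that $B=\beta P$ and $C=\gamma P$ with $P\neq0$ and $(\beta,\gamma)\in\CC^2\setminus\{0\}$. By \eqref{shifted congruence}, the same count of zeros and poles applies to $\det(G_k(x),P(q^kx))_{k=0,1}$. So this determinant vanishes, and $Y=G/P$ satisfies $Y(x)-Y(qx)=\beta\rho(x)$. By \eqref{not summable} we get $\beta=0$, and thus $Y$ is constant and $\gamma\neq0$. Now \eqref{congruence} says that
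\[P(q^j\exp(u))\big(\gamma b(u)-Y\big)\equiv0\pmod{u^{12}},\qquad1\leq j\leq3n.\]
The second factor vanishes at $u=0$ to order at most $8$. So $P$ has at least $12n$ zeros, which contradicts $\deg P<11n$.
\end{proof} \noindent
By Proposition \ref{zero estimate}, the following choice is possible.
\begin{defi} \label{def Delta} We fix integers $0\leq m_1<\dots<m_{2v}<2v+30$ such that
\[\Delta_n(q)=\det\Big(\big(L_0(z^{m_k+l})\big)_{\substack{1\leq k\leq2v\\0\leq l<v}}\ \Big|\ \big(L_1(z^{m_k+l})\big)_{\substack{1\leq k\leq2v\\0\leq l<v}}\Big)\in\QQ(q)\]
satisfies $\Delta_n(1/p)\neq0$.
\end{defi} \noindent
All our estimates start from a formula of Heine's type. Consider the polynomial
\[\Omega=\det\big(y_c^{m_k}\big)_{1\leq k,c\leq2v}\prod_{1\leq c<c'\leq v}(y_{c'}-y_c)\prod_{v<c<c'\leq2v}(y_{c'}-y_c)\in\ZZ[y_1,\ldots,y_{2v}].\]
By expanding the two Vandermonde products, one obtains
\begin{align}\label{Heine}
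v!^2\,\Delta_n=\big(L_0^{\otimes v}\otimes L_1^{\otimes v}\big)(\Omega),
\end{align}
where the $c$-th functional acts on the variable $y_c$. We call $y_1,\ldots,y_v$ the variables of \emph{type} $0$, and the other ones the variables of \emph{type} $1$.

\section{The size and the degree of $\Delta_n$} \label{size}

\noindent
We bound the value $\Delta_n(1/p)$ and the degree of $\Delta_n(q)$. Here the degree of a rational function is its pole order at $q=\infty$. Both bounds reduce to minimizing the same quadratic functional.
\begin{defi} For $j\geq0$, set $W(j)=\sum_{i=1}^{6n}e_i\max(i,j)$. The \emph{energy} of a tuple $\bj=(j_1,\ldots,j_{2v})$ of positive integers is
\[\En(\bj)=\sum_{c=1}^{2v}W(j_c)-\sum_{c<c'}\mu_{c,c'}\max(j_c,j_{c'}),\]
where $\mu_{c,c'}=2$ if $y_c$ and $y_{c'}$ have the same type, and $\mu_{c,c'}=1$ otherwise. We write $|\bj|=j_1+\dots+j_{2v}$.
\end{defi}
\begin{lem} \label{energy}
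(i) If all entries of $\bj$ are at most $4n$, then
\[\En(\bj)-32|\bj|\geq\big(1020+\tfrac14\big)n^3-O(n^2).\]
(ii) If $j_1,\ldots,j_v$ are distinct and larger than $6n$, and the other entries are at most $4n$, then
\[\En(\bj)-32|\bj|\geq\big(2531+\tfrac29\big)n^3-O(n^2).\]
\end{lem}
\begin{proof} For $t\geq0$ and $i\in\{0,1\}$, let $ng_i(t)$ be the number of variables $y_c$ of type $i$ with $j_c>nt$, and put $g=g_0+g_1$. Set $\sigma(t)=\int_0^te$. So $\sigma(t)=12t$ on $[0,3]$, we have $\sigma(t)\geq36$ for $t\geq3$ and $\sigma(t)=39$ for $t\geq6$, and $\int_0^6\sigma=\frac{345}{2}$. We have
\[W(j)=W(0)+\int_0^j\Big(\sum_{1\leq i\leq\tau}e_i\Big)\diff\tau,\qquad W(0)=\tfrac{123}{2}n^2+O(n),\]
and the inner sum differs from $n\sigma(\tau/n)$ by at most $12$. Next, consider a family of $N$ positive numbers, of which $N(\tau)$ exceed $\tau$. The sum of their pairwise maxima is
\[\int_0^\infty\left(\binom N2-\binom{N-N(\tau)}2\right)\diff\tau\leq\int_0^\infty\left(N\cdot N(\tau)-\frac{N(\tau)^2}2\right)\diff\tau.\]
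We apply this to all entries of $\bj$ and to the entries of each type. This gives
\[\En(\bj)-32|\bj|\geq n^3\left(1353+\int_0^\infty f(t)\diff t\right)-O(n^2),\]
where
\[f=\Big(\sigma-33-\frac{44}n\Big)g+\frac{g^2+g_0^2+g_1^2}2.\]
On bounded intervals, the term $44g/n$ is absorbed by the error term. We write $s_+=\max(s,0)$.

(i) Here $g$ is supported on $[0,4]$, and up to $O(1/n)$ we have
\[f\geq(\sigma-33)g+\tfrac34g^2\geq-\tfrac13(33-\sigma)_+^2.\]
The integral of the right-hand side is $-\frac{1331}4$, and $1353-\frac{1331}4=1020+\frac14$.

(ii) On $[0,6]$ we have $g_0=11$, and so up to $O(1/n)$
\[f=11(\sigma-22)+(\sigma-22)g_1+g_1^2\geq11(\sigma-22)-\tfrac14(22-\sigma)_+^2.\]
The integral of the right-hand side over $[0,6]$ is $\frac{891}2-\frac{1331}{18}$. For $t\geq6$ we have $g_1=0$. Moreover, $g_0(t)\geq(17-t)_+$, because $j_1,\ldots,j_v$ are distinct. The expression $f=(6-44/n)g_0+g_0^2$ is increasing in $g_0$, so its integral over $[6,\infty)$ is at least $363+\frac{1331}3-O(1/n)$. Finally,
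\[1353+\frac{891}2-\frac{1331}{18}+363+\frac{1331}3=2531+\frac29.\qedhere\]
\end{proof}
\begin{prop} \label{size and degree} For all sufficiently large $n$, we have
\[\deg\Delta_n\leq-1020n^3\qquad\text{and}\qquad|\Delta_n(1/p)|\leq|p|^{-2531n^3}.\]
\end{prop}
\begin{proof} The polynomial $\Omega$ is a signed sum of $(2v)!\,v!^2$ monomials $\prod_cy_c^{k_c}$, where $k_c\leq33n+28\leq39n-2$. As $m_k\leq k+29$, the rearrangement inequality shows that each of these monomials satisfies
\[\sum_ck_cj_c\leq30|\bj|+\sum_{c<c'}\mu_{c,c'}\max(j_c,j_{c'})\]
for every tuple $\bj$. In other words,
\begin{align}\label{monomial bound}
\sum_c\big(W(j_c)-(k_c+1)j_c\big)\geq\En(\bj)-31|\bj|.
\end{align}

We start with the degree. Put $x=q^j\exp(u)$. For $i\neq j$, the coefficients of the power series $z-z_i$ in $u$ have degree at most $\max(i,j)$, with equality for the constant term. The same holds for $(z-z_j)/u$, with $i=j$. Hence the coefficients of the inverse series have degree at most $-\max(i,j)$. Since $\deg h_{j,t}\leq0$, we obtain
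\[\deg L_0^{(j)}(z^k),\ \deg L_1^{(j)}(z^k)\leq(k+1)j-W(j).\]
We insert $L_i=\sum_jL_i^{(j)}$ into \eqref{Heine}. Then \eqref{monomial bound} and Lemma \ref{energy} (i) give the first claim.

Now let $q=1/p$. By \eqref{splitting} and column operations, we may replace $L_0$ by $S$ in the definition of $\Delta_n$, and hence in \eqref{Heine}. Let $x=q^j\exp(u)$, where either $j\leq4n$ and $|u|=\frac12$, or $j>6n$ and $u=0$. For $1\leq i\leq6n$, it follows from \eqref{factorization} and $\exp(\frac12)<2\leq|p|$ that $|z-z_i|\,|q|^{\max(i,j)}$ lies between two positive constants. So for $k\leq39n$, we get
\[|R_{z^k}(x)|\leq\exp(O(n))\,|q|^{W(j)-(k+1)j}.\]
By Cauchy's formula, the same bound holds for $|L_1^{(j)}(z^k)|$. We write $S$ as the sum of the functionals $P\mapsto R_P(q^j)$ over $j>6n$, and $L_1$ as the sum of the $L_1^{(j)}$. This expands \eqref{Heine} into a sum over tuples $\bj$. The functional $P\mapsto R_P(q^j)$ is a multiple of the evaluation at $z_j$, and $\Omega$ vanishes if two variables coincide. So only the tuples from Lemma \ref{energy} (ii) contribute. With \eqref{monomial bound} we obtain
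\[|\Delta_n(1/p)|\leq\exp(O(n^2))\sum_{\bj}|q|^{\En(\bj)-31|\bj|}\leq\exp(O(n^2))\,|q|^{(2531+2/9)n^3}\sum_{\bj}|q|^{|\bj|}.\]
The last sum is at most $1$, since $|q|\leq\frac12$.
\end{proof}

\section{The cyclotomic denominators of $\Delta_n$} \label{denominators}

\noindent
We bound the pole orders of $\Delta_n(q)$ at the roots of unity. Let $\Phi_d$ be the $d$-th cyclotomic polynomial, let $\OO$ be the localization of $\QQ[q]$ at $(\Phi_d)$, and let $\ord_d$ be the corresponding valuation. For $k\neq0$, the value $\ord_d(1-q^k)$ is $1$ if $d\mid k$, and it is $0$ otherwise. In this section, implied constants are also independent of $d$.
\begin{defi} A \emph{class} is an equivalence class $\mathfrak c\subset\ZZ$ for the relation $i\equiv\pm j\pmod d$. It is \emph{special} if its elements $j$ satisfy $d\mid2j$. We set $\kappa_{\mathfrak c}=2$ for the special classes, and $\kappa_{\mathfrak c}=1$ for all others. Moreover, we put
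\[E_{\mathfrak c}=\sum_{j\in\mathfrak c,\ j\geq1}e_j,\qquad L_i^{\mathfrak c}=\sum_{j\in\mathfrak c,\ 1\leq j\leq4n}L_i^{(j)}.\]
\end{defi} \noindent
There are $d/2+O(1)$ classes, and at most two of them are special.
\begin{lem} \label{local moments} Let $\mathfrak c$ be a class and $l\in\mathfrak c$ be positive. For $i\in\{0,1\}$ and $k\geq0$, we have
\[\ord_dL_i^{\mathfrak c}\big((z-z_l)^k\big)\geq\kappa_{\mathfrak c}(k-E_{\mathfrak c})+3i.\]
\end{lem}
\begin{proof} Let $j\in\mathfrak c$ with $1\leq j\leq4n$. We substitute $u=\Phi_ds$ into $x=q^j\exp(u)$ and work in the ring $\OO((s))$ of formal Laurent series. For $m\in\ZZ$, the element $x-q^m$ is $\Phi_d$ times a unit if $m\equiv j\pmod d$, and it is a unit otherwise. So by \eqref{factorization}, the element $z-z_m$ is $\Phi_d^{\kappa_{\mathfrak c}}$ times a unit if $m\in\mathfrak c$, and it is a unit otherwise. For $P=(z-z_l)^k$, this shows
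\[R_P(x)\in\Phi_d^{\kappa_{\mathfrak c}(k-E_{\mathfrak c})}\OO((s)),\qquad\text{hence}\qquad\ord_dr_{j,t}(P)\geq\kappa_{\mathfrak c}(k-E_{\mathfrak c})+t.\]
It remains to note that $\ord_dh_{j,t}\geq-t$, and that only the indices $t\geq3$ occur in $L_1^{(j)}$.
\end{proof} \noindent
To pass from these bounds to the determinant, we set for integers $I_0,I_1\geq0$
\begin{align}\label{def Q}
Q(I_0,I_1)=\binom{I}2+\binom{I_0}2+\binom{I_1}2=\frac34I^2-I+\frac{(I_0-I_1)^2}4,
\end{align}
where $I=I_0+I_1$.
\begin{lem} \label{assignment} Suppose that $L_i=\Lambda_i+\sum_{\mathfrak c}\Lambda_i^{\mathfrak c}$ for $i\in\{0,1\}$, where the sum runs over some set of classes and $\Lambda_i(\OO[z])\subset\OO$. Suppose also that there are $\theta_{\mathfrak c}\in\OO$ and $\omega_{\mathfrak c}\in\ZZ$ with
\[\ord_d\Lambda_i^{\mathfrak c}\big((z-\theta_{\mathfrak c})^k\big)\geq\kappa_{\mathfrak c}(k-\omega_{\mathfrak c})+3i\qquad(k\geq0).\]
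Then
\[\ord_d\Delta_n\geq\min\sum_{\mathfrak c}\Big(\kappa_{\mathfrak c}\big(Q(I_0^{\mathfrak c},I_1^{\mathfrak c})-\omega_{\mathfrak c}I^{\mathfrak c}\big)+3I_1^{\mathfrak c}\Big),\]
where the minimum is taken over all integers $I_0^{\mathfrak c},I_1^{\mathfrak c}\geq0$, and $I^{\mathfrak c}=I_0^{\mathfrak c}+I_1^{\mathfrak c}$. The minimum may be restricted as follows. \\
(i) If $\Lambda_0=\Lambda_1=0$, we may require $\sum_{\mathfrak c}I_0^{\mathfrak c}=\sum_{\mathfrak c}I_1^{\mathfrak c}=v$. \\
(ii) For each class $\mathfrak c$ such that $\Lambda_0^{\mathfrak c}$ and $\Lambda_1^{\mathfrak c}$ vanish on all multiples of $(z-\theta_{\mathfrak c})^{\mu}$, we may require $I^{\mathfrak c}\leq\mu$.
\end{lem}
\begin{proof} We insert the decompositions into \eqref{Heine} and consider one of the resulting terms. Let $I_i^{\mathfrak c}$ be the number of variables on which $\Lambda_i^{\mathfrak c}$ acts. For all these variables, we expand $\Omega$ in powers of $y_c-\theta_{\mathfrak c}$; the coefficients lie in $\OO$. The polynomial $\Omega$ is divisible by $\prod_{c<c'}(y_{c'}-y_c)^{\mu_{c,c'}}$. So each monomial has total degree at least $Q(I_0^{\mathfrak c},I_1^{\mathfrak c})$ in the shifted variables belonging to $\mathfrak c$. This gives the inequality, and (i) is clear. \\
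The factor $\det(y_c^{m_k})$ of $\Omega$ is alternating. Hence in each of its monomials, the shifted variables belonging to $\mathfrak c$ have distinct exponents. If $I^{\mathfrak c}>\mu$, one of these exponents is at least $\mu$, and the term vanishes. This proves (ii).
\end{proof} \noindent
We treat the ranges $d\leq4n$ and $d>4n$ separately. In the first range, we need the even function $\Gamma(t)=\int_\RR e(s)e(s+t)\diff s$. For $t\geq0$, it is given by
\begin{align}\label{Gamma}
\begin{split}
\Gamma(t)={}&49(6-t)_++36(8-t)_++(12-t)_++84\big((7-t)_+-(1-t)_+\big)\\
&-14\big((9-t)_+-(3-t)_+\big)-12\big((10-t)_+-(2-t)_+\big).
\end{split}
\end{align}
\begin{prop} \label{small d} For $d\leq4n$, we have $-\ord_d\Delta_n\leq nD(d/n)+O(n^2/d^2)$, where
\[D(\delta)=\frac16\sum_{k\in\ZZ}\Gamma(k\delta)-\frac{24}\delta-11\qquad(0<\delta\leq4).\]
\end{prop}
\begin{proof} By Lemma \ref{local moments}, we can apply Lemma \ref{assignment} (i) with $\Lambda_i^{\mathfrak c}=L_i^{\mathfrak c}$ and $\omega_{\mathfrak c}=E_{\mathfrak c}$. Put $\ell=12n/d$. For a class which is not special, \eqref{def Q} gives
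\[Q(I_0,I_1)-E_{\mathfrak c}I\geq\tfrac34I^2-(E_{\mathfrak c}+1)I\geq-(\ell+1)I-\tfrac13(E_{\mathfrak c}-\ell)^2.\]
Both $E_{\mathfrak c}$ and $\ell$ are $O(n/d)$. So for a special class, completing the square gives
\[2\big(Q(I_0,I_1)-E_{\mathfrak c}I\big)\geq-(\ell+1)I-O(n^2/d^2).\]
We sum over all classes and use $\sum I^{\mathfrak c}=2v$, $\sum I_1^{\mathfrak c}=v$, and $\sum E_{\mathfrak c}=39n$. This yields
\begin{align*}
-\ord_d\Delta_n&\leq2v\ell-v+\frac13\sum_{\mathfrak c}(E_{\mathfrak c}-\ell)^2+O(n^2/d^2)\\
&=\frac13\sum_{\mathfrak c}E_{\mathfrak c}^2+(264-312+24)\frac{n^2}d-11n+O(n^2/d^2).
\end{align*}
A class which is not special consists of two residue classes modulo $d$, and the sum of the $e_j$ over each of them is $E_{\mathfrak c}$. Moreover, $\sum_{j\in\ZZ}e_je_{j+m}$ equals $n\Gamma(m/n)+O(1)$, and it vanishes for $|m|>12n$. Therefore,
\[\sum_{\mathfrak c}E_{\mathfrak c}^2=\frac12\sum_{k\in\ZZ}\sum_{j\in\ZZ}e_je_{j+kd}+O(n^2/d^2)=\frac n2\sum_{k\in\ZZ}\Gamma(kd/n)+O(n^2/d^2).\qedhere\]
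\end{proof}
\begin{prop} \label{large d} For $d>8n$, we have $\ord_d\Delta_n\geq0$. For $4n<d\leq8n$, we have $-\ord_d\Delta_n\leq nD(d/n)+O(1)$, where
\[D(\delta)=\frac{181}2(6-\delta)_++74\min\big(1,(7-\delta)_+\big)+16\big(1-|\delta-7|\big)_+\qquad(4<\delta\leq8).\]
\end{prop}
\begin{proof} Let $d>4n$. The intersection of a class with $\{1,\ldots,4n\}$ is empty, a single element $j$, or a pair $j<l$ with $j+l=d$. All summands in \eqref{def h} lie in $\OO[[u]]$, except for the summand $m=d$ in the second sum. This summand occurs only if $d-j\leq4n$, and it equals $\lambda_1(q^{d-j}x)$ for $x=q^j\exp(u)$.

Consider a class with a single element $j\neq d/2$. Then $d-j>4n$, and so $h_j\in\OO[[u]]$. Also $T(z)$ is a unit in $\OO((u))$. Thus $L_i^{\mathfrak c}(\OO[z])\subset\OO$. For $d>8n$ no other case occurs, which gives the first claim. For the special class of $j=d/2$, we take $\Lambda_i^{\mathfrak c}=L_i^{\mathfrak c}$ and $\omega_{\mathfrak c}=12$. By \eqref{def Q}, its contribution in Lemma \ref{assignment} is bounded from below by a constant.

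Now consider a class $\mathfrak c$ with a pair $j<l$. It is not special. Put $\mu=e_l+1$, and let $P\in(z-z_l)^\mu\OO[z]$. Then $R_P$ has no pole at $q^l$, so $L_i^{(l)}(P)=0$. For $x=q^j\exp(u)$ we have $R_P(x)\in(z-z_l)\OO((u))$. By \eqref{factorization}, the product $(z-z_l)\lambda_1(q^lx)$ lies in $\OO[[u]]$. Therefore, $L_i^{(j)}(P)\in\OO$, and we have shown that
\begin{align}\label{rank bound}
L_i^{\mathfrak c}\big((z-z_l)^\mu\OO[z]\big)\subset\OO,\qquad i\in\{0,1\}.
\end{align}
Let $\Lambda_i^{\mathfrak c}(P)$ be the value of $L_i^{\mathfrak c}$ on the remainder of $P$ modulo $(z-z_l)^\mu$. By \eqref{rank bound}, the difference $L_i^{\mathfrak c}-\Lambda_i^{\mathfrak c}$ maps $\OO[z]$ into $\OO$, and we include it in $\Lambda_i$. We have $E_{\mathfrak c}\leq\omega:=e_j+e_l$. So by Lemma \ref{local moments}, we can apply Lemma \ref{assignment} (ii) with $\theta_{\mathfrak c}=z_l$ and $\omega_{\mathfrak c}=\omega$. The class $\mathfrak c$ contributes to $-\ord_d\Delta_n$ at most the maximum of the integer
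\[\omega I-Q(I_0,I_1)-3I_1=\Big(\omega-\frac12\Big)I-\frac34I^2+\frac94-\frac{(I_0-I_1-3)^2}4\]
over $I\leq\mu$. After dropping the last square, the right-hand side is increasing for $I\leq(2\omega-1)/3$, and this range contains $I=\mu$ in all cases. With $\delta=d/n$, we get the following table.
\renewcommand{\arraystretch}{1.2}
\begin{center}\begin{tabular}{c|c|c|c|l}
$(e_j,e_l)$ & $\omega$ & $\mu$ & bound & number of pairs, up to $O(1)$\\ \hline
$(12,12)$ & $24$ & $13$ & $181$ & $\frac n2(6-\delta)_+$\\
$(12,5)$ & $17$ & $6$ & $74$ & $n\min(1,(7-\delta)_+)$\\
$(5,5)$ & $10$ & $6$ & $32$ & $\frac n2(1-|\delta-7|)_+$
\end{tabular}\end{center}\renewcommand{\arraystretch}{1}
Adding up these contributions gives the second claim.
\end{proof} \noindent
It remains to sum over $d$. We denote by $\varphi(d)=\deg\Phi_d$ Euler's function.
\begin{prop} \label{total denominator} For all sufficiently large $n$, there are integers $D_1,\ldots,D_{8n}$ with $\ord_d\Delta_n\geq-D_d$, such that
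\[\sum_{d=1}^{8n}|D_d|=O(n^2\log n)\qquad\text{and}\qquad\sum_{d=1}^{8n}\varphi(d)D_d\leq3547n^3.\]
\end{prop}
\begin{proof} By Propositions \ref{small d} and \ref{large d}, we can take $D_d=nD(d/n)+O(n^2/d^2)$. Since $\Gamma$ has compact support, the function $\delta D(\delta)$ is bounded on $(0,8]$. This gives the first estimate. That function is also piecewise continuous, and $\varphi(d)/d$ has the mean value $6/\pi^2$. Hence
\[\sum_{d=1}^{8n}\varphi(d)D_d=\frac6{\pi^2}\,n^3\int_0^8\delta D(\delta)\diff\delta+o(n^3).\]
For $0\leq s\leq m$ one has $\int_s^mt(m-t)\diff t=\frac16(m-s)^2(m+2s)$. So \eqref{Gamma} gives $\Gamma(0)=918$ and
\[\int_0^\infty t\Gamma(t)\diff t=6290,\qquad\int_4^\infty t\Gamma(t)\diff t=1809,\qquad\int_8^\infty t\Gamma(t)\diff t=-\frac{575}3.\]
As $\Gamma(t)=0$ for $t\geq12$, we obtain
\begin{align*}
\int_0^4\delta D(\delta)\diff\delta&=\frac{8\cdot918}6+\frac13\sum_{k\geq1}\frac1{k^2}\int_0^{4k}t\Gamma(t)\diff t-96-88\\
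&=1040+\frac13\Big(6290\cdot\frac{\pi^2}6-1809+\frac{575}{12}\Big)=\frac{6290}3\cdot\frac{\pi^2}6+453-\frac1{36}.
\end{align*}
In the second range, we have
\[\int_4^8\delta D(\delta)\diff\delta=181\cdot\frac{14}3+74\cdot\frac{79}6+32\cdot\frac72=1931.\]
Since $6/\pi^2<0.608$, we conclude that
\[\frac6{\pi^2}\int_0^8\delta D(\delta)\diff\delta<\frac{6290}3+0.608\cdot2384<3547.\qedhere\]
\end{proof}

\section{Linear independence of odd $q$-zeta values and consequences} \label{proof}

\noindent
We turn $\Delta_n$ into a Laurent polynomial with integer coefficients. The estimates from Sections \ref{size} and \ref{denominators} then show that its value at $1/p$ is too small.
\begin{thm} \label{main} Let $q=1/p$, where $p$ is an integer with $|p|\geq2$. Then
\[\dim_\QQ\spanQ\{1,\zq(3),\zq(5),\zq(7),\zq(9),\zq(11)\}\geq3.\]
\end{thm}
\begin{proof} Assume \eqref{assumption}, and let $\Delta_n$ be as in Definition \ref{def Delta}. We regard $q$ as an indeterminate and consider the ring
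\[\mathcal A=\ZZ\big[q^{\pm1},\ (1-q^k)^{-1}\ (k\geq1)\big].\]
For $x=q^j\exp(u)$, the series $u^{e_j}R_{z^k}(x)$ is a product of factors of the form
\[x-x^{-1},\qquad z,\qquad(z-z_i)^{\pm1}\quad(i\neq j),\qquad\big((z-z_j)/u\big)^{-1}.\]
The constant terms $z_j-z_i$ and $q^j-q^{-j}$ of the inverted series are units in $\mathcal A$. So after the substitution $u\mapsto12!\,u$, all these factors have coefficients in $\mathcal A$ modulo $u^{12}$. Therefore, $12!^{11}r_{j,t}(z^k)\in\mathcal A$. We also have $11!\,h_{j,t}\in\mathcal A$ for $t\leq12$. Thus there is an integer $N\geq1$, independent of $n$, with $N^{2v}\Delta_n\in\mathcal A$.

Let $n$ be large, take the integers $D_d$ from Proposition \ref{total denominator}, and set
\[\Pi_n(q)=N^{2v}\Delta_n(q)\prod_{d=1}^{8n}\Phi_d(q)^{D_d}.\]
This element of $\mathcal A$ has no pole at any root of unity, by Propositions \ref{large d} and \ref{total denominator}. Since the cyclotomic polynomials are monic, we get $\Pi_n\in\ZZ[q^{\pm1}]$. By Propositions \ref{size and degree} and \ref{total denominator}, its degree is at most $(3547-1020)n^3=2527n^3$. As $\Delta_n(1/p)\neq0$, the number $p^{2527n^3}\Pi_n(1/p)$ is a non-zero integer.

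On the other hand, $\Phi_d(q)$ is, up to sign, a product of factors $(1-q^k)^{\pm1}$ with distinct $k$. So $\log|\Phi_d(1/p)|$ is bounded independently of $d$. Using Propositions \ref{size and degree} and \ref{total denominator} again, we obtain
\[1\leq\big|p^{2527n^3}\Pi_n(1/p)\big|\leq\exp(O(n^2\log n))\,|p|^{-4n^3}.\]
This is false for large $n$, so \eqref{assumption} cannot hold.
\end{proof}
\begin{cor} \label{q-Zudilin} Let $q=1/p$, where $p$ is an integer with $|p|\geq2$. Any four of the five values $\zq(3),\zq(5),\zq(7),\zq(9),\zq(11)$ include an irrational number. In particular, at least one of
\[\zq(5),\quad\zq(7),\quad\zq(9),\quad\zq(11)\]
is irrational.
\end{cor}
\begin{proof} If four of the values were rational, then $\V_q(11)$ would be spanned by $1$ and the fifth value. This contradicts Theorem \ref{main}.
\end{proof}
\begin{ex} For $p=2$, Corollary \ref{q-Zudilin} shows that at least one of the four sums
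\[\sum_{N\geq1}\frac{\sigma_4(N)}{2^N},\qquad\sum_{N\geq1}\frac{\sigma_6(N)}{2^N},\qquad\sum_{N\geq1}\frac{\sigma_8(N)}{2^N},\qquad\sum_{N\geq1}\frac{\sigma_{10}(N)}{2^N}\]
is irrational. By Theorem \ref{main}, one of them does not even lie in the $\QQ$-span of $1$ and $\sum_{N\geq1}\sigma_2(N)2^{-N}$.
\end{ex}

\noindent\vspace{-0.3cm} \\
\paragraph{\textbf{Outlook.}} Theorem \ref{main} does not tell us which of the values are linearly independent. In particular, we do not obtain the irrationality of $\zq(5)$ itself. The function $e$ in Definition \ref{def R} and the ratio $v/n=11$ were chosen such that all constants can be checked by hand, and we do not claim that they are optimal. It would be interesting to know whether some other choice of the poles and zeros allows one to remove $\zq(11)$ from the list.

\end{document}
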